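# Large deviations in the random-link travelling salesman and $k$-factor problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a large deviation principle for the optimal cost of the random-link travelling salesman problem, and of the random-link $k$-factor problem for every $k$, in every pseudo-dimension $d\ge1$. The rate function is obtained from a tilted cavity equation, whose solution we show to be unique. The solution ceases to exist at an explicit value of the tilt, beyond which the first-moment bound is exact.

## I. Introduction

The typical optimal costs of random-link matching and of the travelling salesman problem (TSP) were computed with the replica and cavity methods by Mézard, Parisi and Krauth [1,2], and established by Aldous [3] and Wästlund [4,5]. The corresponding cavity equations were analysed in Refs. [6,7], and recently at positive temperature in Ref. [8].

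Less is known about deviations from the typical cost. Malatesta, Parisi and Sicuro [9], using replicas and the cavity method of Rivoire [10], gave a non-rigorous derivation of the variance and of the rate function for matching, when the weights have unit density at the origin. For bipartite matching, Wästlund obtained the variance [4] and an exact finite-size recursion for the moment generating function [11], and Mordant proved a central limit theorem [12]. We know of no determination of the rate function, even heuristic, for the TSP, for $k$-factors with $k\ge2$, or for weight densities that vanish at the origin. Here we treat these problems rigorously.

Give the edges of the complete graph on $n$ vertices i.i.d. weights $w_e\ge0$ such that
$$\mathbb P(w\le t)\sim t^d\quad(t\to0),\qquad d\ge1. \tag{1}$$
If $d=1$ we assume $\mathbb P(w>t)\le e^{-t}$ for all $t$, as holds for exponential and uniform weights. If $d>1$ we assume only that $\mathbb P(w>t)$ decays at least exponentially. Define the lengths $\ell_e=n^{1/d}w_e$ and
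$$H_n=\min_F\sum_{e\in F}\ell_e,\qquad C_n=H_n/n .$$
The minimum is over the $k$-factors, i.e., the spanning $k$-regular subgraphs ($kn$ even), or over the Hamiltonian cycles. In the latter case we set $k=2$.

Let $m(s)=s_+^d$. For $\alpha\in\mathbb R$ and a probability measure $p$, put
$$G_p(x)=\int m(x+y)\,p(dy),\qquad A_p(x)=\int_{-\infty}^xe^{-\alpha t}G_p'(t)\,dt. \tag{2}$$
The *tilted cavity equation* asks for a probability density, with $G_p$ and $A_p$ finite, such that
$$p(x)=\frac{e^{-\alpha x}}{Z_p}\,G_p'(x)\,\frac{A_p(x)^{k-1}}{(k-1)!}\,e^{-G_p(x)}, \tag{3}$$
where $Z_p$ is the normalization. The associated cost is
$$c_p=\frac d2\iint p(dx)p(dy)\int_0^{(x+y)_+}\ell^d\,e^{\alpha(x+y-\ell)}\,d\ell .$$
Set $\alpha_0=-1/k$ if $d=1$ and $\alpha_0=-\infty$ if $d>1$, and let
$$\alpha_c=4\,[k\,\Gamma(d+1)]^{1/d}.$$

**Theorem.**

(a) *Eq. (3) has exactly one solution $p_\alpha$ for $\alpha_0<\alpha<\alpha_c$, and none for $\alpha\ge\alpha_c$.*

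(b) *For every $\alpha>\alpha_0$,*
$$\lim_{n\to\infty}\frac1n\ln\mathbb E\,e^{-\alpha nC_n}=\Psi(\alpha), \tag{4}$$
*where*
$$\Psi(\alpha)=\begin{cases}\ln Z_{p_\alpha}-\dfrac{\alpha}{d}\,c_{p_\alpha},&\alpha<\alpha_c,\\[2mm] \Psi_1(\alpha):=\dfrac k2\ln\dfrac{k\,\Gamma(d+1)}{e\,\alpha^d}-\ln k!,&\alpha\ge\alpha_c.\end{cases} \tag{5}$$
*The function $\Psi$ is continuously differentiable, and $\Psi'(\alpha)=-c_{p_\alpha}$ for $\alpha<\alpha_c$.*

(c) *$C_n$ satisfies a large deviation principle at speed $n$, with rate $I(C)=\sup_{\alpha>\alpha_0}[-\alpha C-\Psi(\alpha)]$. For $C>0$,*
$$I(C)\ge\frac{kd}2\ln\frac{kd}{2eC}-\frac k2\ln\frac{k\,\Gamma(d+1)}e+\ln k!, \tag{6}$$
*with equality if and only if $C\le kd/(2\alpha_c)$. If $d=1$, then $I(C)/C\to1/k$ as $C\to\infty$.*

The function $\Psi_1$ is the growth rate of the first moment $\mathbb E\sum_Fe^{-\alpha\sum_{e\in F}\ell_e}$. For the TSP with exponential or uniform weights, (c) says that
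$$\lim_n\frac1n\ln\mathbb P(C_n\le C)=\ln C\quad\text{if and only if}\quad C\le\tfrac18 .$$

For $k=d=1$, Eq. (3) is the equation of Ref. [9], whose tilt parameter is twice ours. In the units of that paper it is therefore valid on $(-2,8)$ and has no solution for larger tilts. The value $\alpha_c$ also appears as the recovery threshold of planted matchings [13], and as the one predicted for planted $k$-factors [14].

Section II proves uniqueness. Section III solves the problem in which vertices may be left unsaturated at a price $\lambda$, a relaxation taken from Ref. [5]. Section IV sends $\lambda\to\infty$, and the Appendix returns to exact factors and tours. Throughout, $\alpha>\alpha_0$, and $\kappa,\kappa'$ denote positive constants that may change from line to line.

## II. The tilted cavity equation

Fix a cutoff $\lambda\in(0,\infty]$. Let $p$ be a probability measure on $[-\lambda,\lambda]\cap\mathbb R$ with $G_p,A_p$ finite. If $E_1<E_2<\cdots$ is a unit-rate Poisson process on $(0,\infty)$, put
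$$\xi_i=\min\{\lambda,G_p^{-1}(E_i)\},\qquad S=\xi_1+\dots+\xi_k,\qquad Z_p=\mathbb E\,e^{-\alpha S}.$$
The $\xi_i$ are thus the lowest points, capped at $\lambda$, of a Poisson process of intensity $G_p'$. The *tilted law* is the one with density $e^{-\alpha S}/Z_p$. Let $Tp$ be the tilted law of $\xi_k$, and let $D_p$ be the tilted mean number of $i\le k$ with $\xi_i=\lambda$. Note that $D_p=0$ if $\lambda=\infty$.

On $(-\lambda,\lambda)$, the density of $Tp$ is the right-hand side of Eq. (3). For $\lambda<\infty$, the tilted probability of exactly $j<k$ points below $\lambda$ is
$$Z_p^{-1}\,e^{-G_p(\lambda)}\,e^{-\alpha\lambda(k-j)}A_p(\lambda)^j/j!\,. \tag{7}$$

For $\lambda=\infty$, the density of $Tp$ is proportional to
$$\Pi_p(x)\,e^{\gamma x-G_p(x)}, \tag{8}$$
where $\gamma=-\alpha$ and $\Pi_p=G_p'A_p^{k-1}$ if $\alpha\ge0$, while $\gamma=-k\alpha$ and $\Pi_p=G_p'\,(e^{\alpha x}A_p)^{k-1}$ if $\alpha<0$. The factor $\Pi_p$ is nondecreasing and grows at most polynomially. For $\alpha<0$ this follows from $e^{\alpha x}A_p(x)=\int_0^\infty e^{\alpha v}G_p'(x-v)dv$. For $\alpha>0$, $A_p$ is finite exactly when $\int e^{\alpha y}p(dy)<\infty$, and is then bounded. Since $\gamma<G_p'(+\infty)$, it follows that $Z_p$, $G_{Tp}$ and $A_{Tp}$ are finite.

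Call $p$ *regular* if it consists of a positive density on $(-\lambda,\lambda)$ together with, for $\lambda<\infty$, a positive atom at $\lambda$. The map $T$ preserves regularity. Moreover $T^2p$ is always regular, so every fixed point is regular.

Introduce the symmetric form
$$\langle p,q\rangle=\iint J(x+y)\,p(dx)q(dy),\qquad J(s)=\int_0^{s_+}e^{\alpha v}m'(s-v)\,dv .$$
The function $J$ is strictly increasing for $s\ge0$. Adding a Poisson point at $t<\xi_k$ changes $S$ by $t-\xi_k$. The Mecke formula [15] therefore gives
$$k-D_p=\int Tp(dx)\int_{-\infty}^xe^{\alpha(x-t)}G_p'(t)\,dt=\langle p,Tp\rangle. \tag{9}$$
Related conservation laws are used at $\alpha=0$ in Refs. [6,8]. At a fixed point, an integration by parts in $J$ turns Eq. (9) into
$$\frac{2\alpha}d\,c_p=k-D_p-g_p,\qquad g_p:=\int G_p\,dp . \tag{10}$$

To handle the tilt we use the likelihood-ratio order. Write $p\preceq q$ if $dq/dp$ is nondecreasing. This implies that $q$ stochastically dominates $p$.

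**Lemma 1.** *Let $p\preceq q$ be regular and distinct. Then $G_q'>G_p'$ on $(-\lambda,\lambda)$, $Tq\preceq Tp$, and $D_q\le D_p$. On $(-\lambda,\lambda)$, the ratio $dTp/dTq$ is $e^{G_q-G_p}$ times a nondecreasing function.*

*Proof.* Let $f=dq/dp$. The difference $G_q'(x)-G_p'(x)$ is the covariance under $p$ of $f$ and $m'(x+\cdot)$. Both functions are nondecreasing and nonconstant, so it is positive. For $x<x'$,
$$\begin{aligned}G_q'(x)G_p'(x')-G_q'(x')G_p'(x)=\iint_{y<y'}&[m'(x+y')m'(x'+y)-m'(x+y)m'(x'+y')]\\&\times[f(y')-f(y)]\,p(dy)p(dy'),\end{aligned}$$
which is nonnegative because $m'$ is log-concave. So $G_q'/G_p'$ is nonincreasing and at least $1$, and hence so is $A_q/A_p$.

Order the outcomes as follows: first $\xi_k=x\in(-\lambda,\lambda)$ by increasing $x$, then the events in Eq. (7) for $j=k-1,\dots,0$. Up to a common constant, the likelihood ratio of the two tilted laws is, respectively,
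$$\frac{G_q'}{G_p'}\Big(\frac{A_q}{A_p}\Big)^{k-1}e^{G_p-G_q}\Big|_x\qquad\text{and}\qquad\Big(\frac{A_q}{A_p}\Big)^{j}e^{G_p-G_q}\Big|_\lambda .$$
It is nonincreasing along this order, which gives the remaining claims. ∎

**Proposition 2.** *For every $\lambda\in(0,\infty]$, $T$ has at most one fixed point.*

*Proof.* Let $p,q$ be fixed points. The function $\ln(dq/dp)$ has locally bounded variation. Write it, up to a constant, as $f_+-f_-$, with $f_\pm$ nondecreasing and $df_+,df_-$ mutually singular. Define
$$\pi\propto e^{f_+}p\propto e^{f_-}q .$$
If $\lambda<\infty$, then $f_+$ is bounded above. If $\lambda=\infty$, Eq. (8) gives, for $x>0$,
$$e^{f_+(x)}p(x)\le\kappa\,\Pi_p(x)\Pi_q(x)\exp\Big(\gamma x-\int_0^x\min\{G_p',G_q'\}\Big).$$
In both cases $\pi$ is a regular probability measure with $G_\pi,A_\pi$ finite. By minimality of the Jordan decomposition, it is the least upper bound of $p$ and $q$ among regular measures.

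Let $u=T\pi$. Lemma 1 gives $u\preceq p,q$, hence $Tu\succeq p,q$, hence $Tu\succeq\pi$. Since $u\preceq\pi$, Eq. (9) gives
$$\langle u,Tu\rangle=k-D_u\le k-D_\pi=\langle u,\pi\rangle .$$
The function $y\mapsto\int J(x+y)u(dx)$ is strictly increasing, so $Tu=\pi$.

Suppose that $u$ differs from both $p$ and $q$. Up to constants, $f_+=\ln(dTu/dTp)$ and $f_-=\ln(dTu/dTq)$. By Lemma 1 both have a positive derivative almost everywhere, which contradicts mutual singularity. So, say, $u=p$. Then $p\preceq q$, and applying $T$ gives $q\preceq p$. Hence $p=q$. ∎

For $\lambda<\infty$, $Tp$ is weakly continuous in $(p,\alpha)$. By Schauder's theorem a fixed point $p_{\lambda,\alpha}$ exists, and by uniqueness it is continuous in $\alpha$.

## III. Large deviations via cavity

Let $\lambda<\infty$. A subgraph $F$ with degrees at most $k$ has *deficiency* $kn-2|F|$. Define
$$H_{n,\lambda}=\min_F\Big[\sum_{e\in F}\ell_e+\lambda\,(kn-2|F|)\Big],$$
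the minimum being over all such subgraphs. This quantity is nondecreasing in $\lambda$, and $0\le H_{n,\lambda}\le\min\{H_n,k\lambda n\}$.

**Proposition 3.** *The limit $\Psi_\lambda(\alpha)=\lim_nn^{-1}\ln\mathbb Ee^{-\alpha H_{n,\lambda}}$ exists. With $p=p_{\lambda,\alpha}$,*
$$\Psi_\lambda(\alpha)=\ln Z_p-\frac\alpha d\,c_p,\qquad-\Psi_\lambda'(\alpha)=c_p+\lambda D_p . \tag{11}$$

We need the cavity fields to be additive even on exponentially rare instances. This will follow from an estimate valid on every graph.

Take a finite loopless multigraph with lengths in $[0,2\lambda]$ and a vector $b$ of integer capacities. Consider the Gibbs measure on subgraphs with $\deg_F\le b$, with partition function
$$\Xi(b)=\sum_{F:\,\deg_F\le b}\ \prod_{e\in F}e^{\beta(2\lambda-\ell_e)} .$$
Call $b-\deg_F$ the *residual vector*. The next lemma uses the recursive coupling of Chen and Gu [16].

**Lemma 4.** *If $b_i\ge1$, the Gibbs measures with capacities $b$ and $b-1_i$ can be coupled so that their residual vectors are at $\ell^1$-distance one.*

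*Proof.* We use induction on the number of edges. If $i$ is isolated, the two measures coincide. Otherwise the second is the first conditioned on $\deg_F(i)<b_i$, so the mean degree of $i$ is not larger under the second. Hence some edge $e=ij$ is at most as likely under the second measure. Couple its two states monotonically. The capacities left on the graph without $e$ are
$$(b,\ b-1_i),\qquad(b-1_i-1_j,\ b-2\cdot1_i-1_j)\qquad\text{or}\qquad(b-1_i-1_j,\ b-1_i).$$
In each case they differ by one unit at one vertex, and the induction hypothesis applies. ∎

For a multiset $U$ of vertices, let
$$R_U=\Xi(k\mathbf 1-1_U)/\Xi(k\mathbf 1),\qquad\phi_U=\lambda|U|+\beta^{-1}\ln R_U .$$
Here $R_U$ is the probability that the residual vector dominates $1_U$, and $R_{U+i}/R_i$ is the same probability for the capacities $k\mathbf 1-1_i$. If $U$ consists of $s$ independent uniform vertices, Lemma 4 bounds the mean absolute difference of these probabilities by $s/n$. By induction,
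$$\mathbb E_U\Big|R_U-\prod_{i\in U}R_i\Big|\le\frac{s^2}n. \tag{12}$$
Deleting an edge at $i$ from each subgraph that saturates $i$ shows also that
$$R_i\ge(1+e^{2\beta\lambda}\deg i)^{-1}. \tag{13}$$

*Proof of Proposition 3.* Let $\mathcal G$ be the multigraph in which each pair of vertices carries a Poisson process of edges, with intensity $t\,m'(\ell)d\ell$ on $[0,2\lambda]$. Put
$$\mathcal F=k\lambda n-\beta^{-1}\ln\Xi(k\mathbf 1),\qquad Y(n,t)=\mathbb E\,e^{-\alpha\mathcal F},$$
and let $\mathbb Q_n$ be the law of $\mathcal G$ reweighted by $e^{-\alpha\mathcal F}/Y$. We work along any sequence with $n\to\infty$, $nt\to1$, $\beta\to\infty$ and $\beta=o(\ln n)$.

*Reduction to $\mathcal F$.* For $t=1/n$ we pass from $H_{n,\lambda}$ to $\mathcal F$ in three steps. By Eq. (1), a quantile coupling of each length with the shortest Poisson edge on the same pair changes the optimum by a deterministic $o(n)$. Each surplus parallel edge changes it by at most $2\lambda$. The positive temperature changes it by at most $\beta^{-1}$ times the number of edges. The total error $X$ satisfies $\mathbb Ee^{\kappa |X|}=e^{o(n)}$ for every $\kappa$. Since $0\le H_{n,\lambda}\le k\lambda n$, Hölder's inequality shows that it is enough to study $Y(n,1/n)$.

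*Additivity.* Adding an edge changes $\mathcal F$ by at most $2\lambda+1$. By the Mecke formula, the mean degree under $\mathbb Q_n$ is therefore bounded. Eqs. (12) and (13) now show that, for a fixed number of uniform vertices,
$$\phi_U=\sum_{i\in U}\phi_i+o(1),\qquad-\lambda-o(1)\le\phi_i\le\lambda, \tag{14}$$
with errors tending to zero in probability. Let $\hat p$ be the empirical law of the fields $\max\{\phi_i,-\lambda\}$.

*Vertex addition.* Add a vertex $0$, keeping $t$ fixed. It has a Poisson number of edges, with lengths $\ell_a$ and independent uniform endpoints $j_a$. The shift of $\mathcal F$ is
$$\Delta=-\frac1\beta\ln\sum_{|B|\le k}\exp\Big(-\beta\Big[\sum_{a\in B}\ell_a-\phi_{\{j_a:a\in B\}}+\lambda(k-|B|)\Big]\Big),$$
where $B$ runs over sets of new edges. The field $\phi_0$ is $\Delta$ minus the same expression with $k-1$ in place of $k$ for the new vertex. Below $\lambda$, the points $\ell_a-\max\{\phi_{j_a},-\lambda\}$ form a Poisson process of intensity $G_{\hat p}'$. Thus Eq. (14) gives $\Delta=S+o(1)$ and $\phi_0=\xi_k+o(1)$.

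Since $|\Delta|\le k\lambda+\beta^{-1}\deg0$, the factor $e^{-\alpha\Delta}$ is uniformly integrable. For the same reason, the law of $\mathcal G$ under $\mathbb Q_{n+1}$ has a bounded density with respect to $\mathbb Q_n$. For bounded continuous $f$ we obtain
$$\frac{Y(n+1,t)}{Y(n,t)}=\mathbb E_{\mathbb Q_n}Z_{\hat p}+o(1),\qquad\mathbb E_{\mathbb Q_{n+1}}[f(\phi_0)\mid\mathcal G]=\int f\,dT\hat p+o(1). \tag{15}$$

*Self-consistency.* Given the edges used at $0$, the other edges follow a Gibbs measure in which at most $k$ units of capacity have been removed. By Lemma 4, adding $0$ changes the vector $(R_i)$ by at most $k$ in $\ell^1$. With Eq. (13), this shows that the new empirical law $\hat p'$ is at weak distance $o(1)$ from $\hat p$.

Let $\Theta(p)=\int f\,dp-\int f\,dTp$. By symmetry among the vertices,
$$\mathbb E_{\mathbb Q_{n+1}}\Theta(\hat p')^2=\mathbb E_{\mathbb Q_{n+1}}\Big[\Big(f(\phi_0)-\int f\,dT\hat p'\Big)\Theta(\hat p')\Big]+o(1).$$
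Replace $\hat p'$ by $\hat p$ on the right and condition on $\mathcal G$. By Eq. (15) the result tends to zero. Every limit law of the empirical measure is thus supported on fixed points of $T$. By Proposition 2, $\hat p\to p=p_{\lambda,\alpha}$ in probability.

*Edge addition.* A new edge $ij$ of length $\ell$ shifts $\mathcal F$ by $-\beta^{-1}\ln(1+e^{\beta(\phi_{\{i,j\}}-\ell)})$. Hence
$$\frac1{n^2}\,\partial_t\ln Y\to\frac12\iint p(dx)p(dy)\int_0^{2\lambda}\big(e^{\alpha(x+y-\ell)_+}-1\big)m'(\ell)\,d\ell=\frac\alpha d\,c_p .$$
Together with Eq. (15), this gives
$$\ln Y\Big(n+1,\frac1{n+1}\Big)-\ln Y\Big(n,\frac1n\Big)\to\ln Z_p-\frac\alpha d\,c_p .$$
As in Ref. [17], we sum these increments, here over $\sqrt N\le n<N$ at fixed $\beta=\sqrt{\ln N}$. The initial term is $O(\sqrt N)$, and the first formula in Eq. (11) follows.

Finally, $-\partial_\alpha\ln Y=\mathbb E_{\mathbb Q_n}\mathcal F$. Up to $o(n)$, this is the expected Gibbs average of $k\lambda n+\sum_{e\in F}(\ell_e-2\lambda)$. An added edge is occupied with probability $(1+e^{\beta(\ell-\phi_{\{i,j\}})})^{-1}$. The Mecke formula and Eq. (9) therefore give
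$$n^{-1}\mathbb E_{\mathbb Q_n}\mathcal F\to k\lambda+c_p-\lambda\langle p,p\rangle=c_p+\lambda D_p .$$
The limit is continuous in $\alpha$, and integration in $\alpha$ gives the second formula. ∎

## IV. Removal of the cutoff and the freezing transition

In this section $\Psi$ denotes the function defined by Eq. (5).

**Proposition 5.** *Part (a) of the Theorem holds. As $\lambda\to\infty$, $\Psi_\lambda\to\Psi$ and $\Psi'_\lambda\to\Psi'$ locally uniformly, with $\Psi'(\alpha)=-c_{p_\alpha}$ for $\alpha<\alpha_c$.*

It is enough to identify the limits along arbitrary sequences $\lambda_j\to\infty$, $\alpha_j\to\alpha$, and we may pass to subsequences. We write $p,G,A,Z,c,g,D$ for the quantities at $(\lambda_j,\alpha_j)$ and omit the index $j$. All bounds are uniform in $j$.

### A. Negative tilt

Let $\theta=-\alpha>0$. Since $G(\xi_k)\le E_k$, we have $\mathbb Ee^{(1-\delta)G(\xi_k)}\le\delta^{-k}$ for $0<\delta<1$. Jensen's inequality under the tilted law, together with $S\le k\xi_k$, gives
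$$\ln Z\le k\theta\int x\,dp-(1-\delta)g-k\ln\delta .$$
By Eqs. (10) and (11), $0\le\Psi_\lambda\le\ln Z+g/2$. Therefore
$$0\le\Psi_\lambda\le-k\ln\delta+\iint\Big[\frac{k\theta}2(x+y)-\Big(\frac12-\delta\Big)(x+y)_+^d\Big]p(dx)p(dy).$$
For small $\delta$ the bracket is at most $\kappa'-\kappa|x+y|-\kappa(x+y)_+^d$. When $d=1$ this uses $k\theta<1$. It follows that $\Psi_\lambda$ and $g$ are bounded, that $Z\ge e^{-g/2}$ is bounded below, and that the measures $p$ are tight.

Tightness gives $G(x)\ge(1-\delta)(x-M)_+^d$ for some $M=M(\delta)$. Hence $\mathbb P(\xi_k\ge x)\le\kappa e^{-rx}$ for some $r>k\theta$. So $e^{\theta S}$ is uniformly integrable, and $p$ has a uniform exponential right tail. In particular $\lambda D\le k\lambda\,p(\{\lambda\})\to0$. Along a weakly convergent subsequence, $G$, the $\xi_i$, $Z$ and $c$ converge to the values associated with the limit measure. That measure solves Eq. (3), and it is the only solution by Proposition 2.

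### B. Vanishing tilt

Let $\alpha_j\to0$. The function $\Psi_\lambda$ is convex, nonincreasing and zero at the origin. By the preceding bound it is uniformly bounded at a fixed negative argument. So $\Psi_\lambda'$ is uniformly bounded near $0$. Eqs. (10) and (11) then give
$$c=O(1),\qquad Z\to1,\qquad g=k-D+o(1).$$
If $s\ge M$ and $|\alpha_j|M\le1$, then $\int_0^s\ell^de^{\alpha_j(s-\ell)}d\ell\ge\kappa Ms^d$. Splitting the integral for $g$ at $x+y=M$, we find
$$k-o(1)\le D+g\le(k+2M^d)\,p((0,\infty))+\kappa'/M .$$
Taking $M$ large shows that $p((0,\infty))\ge\kappa$, so $G(x)\ge\kappa x_+^d$.

Hence $\xi_k$ has a uniform exponential right tail. So does $p$: for $\alpha_j<0$ use $S\le k\xi_k$, and for $\alpha_j\ge0$ use the Harris inequality [15], by which the tilt makes $\xi_k$ stochastically smaller. In turn, $\mathbb P(\xi_1\le x)\le G(x)$ decays exponentially as $x\to-\infty$. Thus $e^{-\alpha_jS}\to1$ in $L^2$, the measures $p$ are tight, and we conclude as in the previous case.

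### C. Positive tilt

For $\alpha>0$, put
$$\tilde p(dx)=e^{\alpha x}p(dx),\qquad a=\tilde p(\mathbb R),\qquad\nu=\Gamma(d+1)\,\alpha^{-d}.$$
Note that $4^dk\nu=(\alpha_c/\alpha)^d$. The function $\tilde J(s)=e^{-\alpha s}J(s)$ vanishes for $s\le0$ and increases to $\nu$. We have
$$A(x)=\int\tilde J(x+y)\,\tilde p(dy),\qquad\iint\tilde J(x+y)\,\tilde p(dx)\tilde p(dy)=k-D. \tag{16}$$

The second identity bounds $\tilde p([1,\infty))$, and hence $a$, $A$ and $G(1)$. It follows that $D=O(e^{-\alpha\lambda})$. The same identity gives $k-D\le2\nu a\,\tilde p((0,\infty))$, so $A(1)$ is bounded below. Hence so is $Z\ge e^{-G(1)}A(1)^k/k!$. Along a subsequence, one of two alternatives holds.

*(i) $p([-M,\infty))\ge\kappa$ for some fixed $M$.* Then $G(x)\ge\kappa(x-M)_+^d$. Eqs. (3), (7) and (16) give
$$\tilde p([x,\infty))\le\kappa'e^{-G(x)},\qquad A(-x)\le\nu\,\tilde p([x,\infty)),\qquad p((-\infty,-x])\le\kappa'A(-x)^k .$$
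So $p$ and $\tilde p$ are both tight. Along a further subsequence $G,A,Z,g$ converge, and so does $c$ by Eq. (10). The limit solves Eq. (3).

*(ii) $p([-M,\infty))\to0$ for every $M$.* Then the mass of $\tilde p$ escapes to $+\infty$. Since $m(s)e^{-\alpha s}$ is bounded and vanishes at infinity, $g\to0$ and $G\to0$ locally uniformly. By Eq. (16), $\nu a^2\to k$ and $A\to\sqrt{k\nu}$ locally uniformly. Integrating Eq. (3) over $x\le0$ gives $Z\to(k\nu)^{k/2}/k!$. By Eqs. (10) and (11),
$$\Psi_\lambda\to\Psi_1(\alpha),\qquad-\Psi_\lambda'\to\frac{kd}{2\alpha}=-\Psi_1'(\alpha).$$

It remains to decide which alternative occurs.

*Alternative (ii) requires $\alpha\ge\alpha_c$.* Let $\psi(x)=e^{\alpha x/2}p(x)$ and $\omega(s)=e^{-\alpha s/2}m'(s)$, so that $\int\omega=2^d\nu$. In case (ii), Eq. (3) gives, uniformly for $|x|\le M$,
$$\psi(x)\ge\big(\sqrt{k/\nu}-o(1)\big)\int_{-M}^M\omega(x+y)\psi(y)\,dy .$$
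Divide by $\psi(x)$, integrate, and use $\psi(y)/\psi(x)+\psi(x)/\psi(y)\ge2$. In the limit,
$$2M\ge\sqrt{k/\nu}\iint_{[-M,M]^2}\omega(x+y)\,dx\,dy .$$
Letting $M\to\infty$ gives $4^dk\nu\le1$.

*A solution of Eq. (3) requires $\alpha<\alpha_c$.* Let $p$ be any solution with $\alpha>0$, and let $\chi=\int e^{\alpha x/2}p(dx)<\infty$. By Fubini's theorem,
$$\int e^{\alpha x/2}A'(x)\,dx=\int e^{-\alpha x/2}G'(x)\,dx=2^d\nu\chi,\qquad A(\infty)=\nu a .$$
The law $p$ is obtained from the probability density $(A^k)'/A(\infty)^k\le kA'/A(\infty)$ by reweighting with the strictly decreasing factor $e^{-G}$. Averaging $e^{\alpha x/2}$ gives $\chi<2^dk\chi/a$.

Similarly, $\tilde p/a$ is obtained from the probability density $G'e^{-G}\le G'$ by reweighting with the nondecreasing factor $A^{k-1}$. Averaging $e^{-\alpha x/2}$ gives $\chi/a\le2^d\nu\chi$. Together, these inequalities give $4^dk\nu>1$.

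So (i) holds for $\alpha<\alpha_c$, and (ii) holds for $\alpha\ge\alpha_c$. This proves Proposition 5. ∎

## V. The rate function

The Appendix proves Eq. (4), which completes part (b). If $d>1$, then $\Psi$ is finite and differentiable on $\mathbb R$, and the Gärtner–Ellis theorem [18] gives the large deviation principle.

If $d=1$, we also need $c_{p_\alpha}\to\infty$ as $\theta=-\alpha\uparrow1/k$. Suppose that it stays bounded. Then $\Psi$, $g$ and $\ln Z$ are bounded. Since $p((-\infty,-M])\le e^{-k\theta M}/Z$, some fixed $M$ satisfies $G(-M)\le2g$. As $G'\le1$,
$$Z\ge\mathbb Ee^{k\theta\xi_1}\ge k\theta\int_{-M}^\infty e^{k\theta x-2g-(x+M)}\,dx\to\infty,$$
a contradiction. Hence $-\Psi'$ maps $(\alpha_0,\infty)$ onto $(0,\infty)$. The Chernoff upper bound and the change-of-measure lower bound of the Gärtner–Ellis theorem then apply, using only tilts in this open interval. The limit $I(C)/C\to1/k$ follows because $\Psi$ is finite and nonnegative on $(-1/k,0]$.

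Finally, on $(0,\alpha_c)$ Eq. (10) gives $(\Psi-\Psi_1)'=\frac{d}{2\alpha}\,g_{p_\alpha}>0$. So $\Psi<\Psi_1$ on that interval. The right-hand side of Eq. (6) equals $-\alpha C-\Psi_1(\alpha)$ at $\alpha=kd/(2C)$. If this $\alpha$ is below $\alpha_c$, the inequality is therefore strict. Otherwise $-\Psi'(\alpha)=C$, and equality holds. This proves part (c).

## VI. Conclusions

The tilted cavity equation gives the exact large deviations of the random-link $k$-factor problems and of the TSP in every pseudo-dimension $d\ge1$. In particular, the TSP and the 2-factor problem have the same rate function. For costs below $kd/(2\alpha_c)$ the cavity fields escape to $-\infty$ and the rate is given by the first moment. In pseudo-dimension one, this threshold is $1/8$ for every $k$.

We have not treated $d<1$, where Lemma 1 does not apply, or fluctuations on the Gaussian scale. The regularity of $\Psi$ at $\alpha_c$, beyond its first derivative, is also not determined here.

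## Appendix: Proof of Eq. (4)

Since $H_n\ge H_{n,\lambda}$, Propositions 3 and 5 give the upper bound in Eq. (4) for $\alpha>0$ and the lower bound for $\alpha<0$. For the other two bounds we complete a relaxed solution to a factor or a tour. Such completions are known for typical instances [5,19]. Here they must work on the exponential scale.

### 1. Two likely events

For $r=1$, and for every $r>0$ if $d>1$, there is $\ell_0$ such that, for large $n$,
$$\mathbb P(\ell_e>\ell_0+s)\le e^{-rs/n}\qquad(s\ge0). \tag{A1}$$
For $d>1$ this follows from $-\ln\mathbb P(w>t)\ge\kappa\min\{t,t^d\}$.

Let $\mathcal J$ be the event that any two disjoint nonempty vertex sets $U,U'$ are joined by an edge of length at most $Kn^2/(|U||U'|)$. By (A1), $\mathbb P(\mathcal J^c)\le3^ne^{-(K-\ell_0)n}$.

Let $\mathcal D$ be the event that, on every vertex subset, every optimal relaxed solution has deficiency at most $\varepsilon n$ and at most $\varepsilon n$ disjoint cycles. Given $K$ and $\varepsilon$, we claim that $\mathbb P(\mathcal D^c)\le e^{-Kn}$ if $\lambda$, and then $n$, is large.

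A larger deficiency gives $\varepsilon n/(k(k+1))$ unsaturated vertices that are pairwise nonadjacent in the solution. By optimality, all lengths between them are at least $2\lambda$. The probability that such a set exists is at most $2^ne^{-\kappa\varepsilon^2(\lambda-\ell_0)n}$. More cycles give $q=\lceil\varepsilon n/2\rceil$ disjoint cycles of at most $2/\varepsilon$ edges, with all edge lengths at most $2\lambda$. The mean number of such short cycles is bounded in $n$, so this has probability at most $O(1)^q/q!$.

For tours, we delete one edge from each cycle of the relaxed solution. On $\mathcal D$ this leaves at most $2\varepsilon n$ paths, counting isolated vertices.

### 2. Lower bound for $\alpha>0$

Write $w=\min\{w',w''\}$, where $w',w''$ are independent with tails $\mathbb P(w>t)^{1-\delta}$ and $\mathbb P(w>t)^\delta$. With $\sigma=(1-\delta)^{-1/d}$, the weights $w'/\sigma$ satisfy our assumptions. Take their optimal relaxed solution $F$, and assume $\mathcal D$ for these weights.

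For tours, $q\le2\varepsilon n$ paths can be joined by $q$ new edges in at least $(q-1)!/2$ ways.

For factors, let $q$ be the deficiency, which is even. There is nothing to do if $q=0$. Otherwise delete $q/2$ disjoint edges of $F$ whose endpoints are neither unsaturated nor adjacent to an unsaturated vertex. Join the $q$ freed vertices to the unsaturated ones so as to restore all degrees. This can be done in at least $q!/k^q$ ways.

In both cases the new edges lie among a given set of at most $2q$ vertices. Let $\rho=\mathbb P(n^{1/d}w''\le1)\sim\delta/n$. For each completion, consider the event that the pairs in this set with $n^{1/d}w''\le1$ are exactly its new edges. These events are disjoint, so one of them occurs with probability at least
$$\frac{(q-1)!}{2k^q}\,\rho^q(1-\rho)^{2q^2}\ge e^{-o_\varepsilon(1)n},$$
where $o_\varepsilon(1)\to0$ as $\varepsilon\to0$ at fixed $\delta$. The completion then adds a length of at most $2\varepsilon n$.

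Take $K>-\Psi(\sigma\alpha)$, so that $\mathcal D^c$ is negligible, and use $\Psi_\lambda(\sigma\alpha)\ge\Psi(\sigma\alpha)$. We get
$$\liminf_nn^{-1}\ln\mathbb Ee^{-\alpha H_n}\ge\Psi(\sigma\alpha)-o_\varepsilon(1).$$
Now let $\varepsilon\to0$, and then $\delta\to0$.

### 3. A deterministic completion

We choose, in this order, $K$ large, $\delta$ small, $\delta'\ll\delta$, $\varepsilon=\delta'/(50k)$, and $\lambda$ large. Assume $\mathcal J\cap\mathcal D$. Implied constants in this subsection depend only on $k$.

*Zones.* Run a depth-first search on the edges of length at most $9K$, as in Ref. [20]. At some time the finished and the unvisited vertices are equally many. No such edge joins the two sets, so by $\mathcal J$ each has fewer than $n/3$ vertices. The stack is then a path on more than $n/3$ vertices, which we orient.

Call the numbers $x=\delta\,(9/10)^j\ge1/n$, $j\ge0$, *scales*. For each scale, mark near the middle of the path two successive intervals, its first and second *zones*, each of $\lceil x^{1/12}n\rceil$ vertices. Leave one vertex between consecutive zones. The zones occupy $O(\delta^{1/12}n)$ vertices in total.

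*Exceptional sets.* Fix a zone of scale $x$ and put $M=x^{-2/3}$. Let $N(U)$ be the set of vertices of the zone joined to $U$ by an edge of length at most $2Kx^{-11/12}$. If $x^{5/6}n\le|U|\le2x^{5/6}n$, then $\mathcal J$ gives
$$|N(U)|\ge x^{1/12}n/2-|U|>M|U|.$$
Following a standard argument for expanders [21], take a maximal set $X$ with $|X|\le2x^{5/6}n$ and $|N(X)|\le M|X|$. Then $|X|<x^{5/6}n$, and maximality gives
$$|N(U)|>M|U|\quad\text{whenever }U\cap X=\emptyset\text{ and }0<|U|\le x^{5/6}n. \tag{A2}$$
Let $B^*$ be the union of these exceptional sets over all zones, and $B$ their union over the zones of scale at most $\delta'$. Then $|B^*|=O(\delta^{5/6}n)$, and $|B|\le\delta n/(2k^2)$ if $\delta'$ is small enough.

For tours, let $P$ be a subpath on $O(\delta^{1/12}n)$ vertices that contains all zones in its interior and has both endpoints outside $B^*$. Replace $B$ by $B\setminus P$. For factors, let $P=\emptyset$.

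*Initial subgraph.* In increasing order of $i\in B$, join $i$ to its $k$ nearest vertices outside $B^*\cup P$ that have not been chosen before. Let $L_i$ be the largest of these $k$ lengths. Let $V$ be the set of vertices that lie outside $B\cup P$ and have not been chosen.

Let $F$ be the union of these stars, of $P$, and of an optimal relaxed solution on $V$, whose value we denote by $H_\lambda(V)$. For tours, open its cycles as above. Let $s\le\delta n$ be the deficiency of $F$ for factors, or its number of paths for tours.

Call the unsaturated vertices *ends*. The moves below never create new ends. At each stage we use the scale $x$ with $0.9xn<s\le xn$. Call an end *good* if it avoids both exceptional sets of that scale. If $x\le\delta'$, all ends are good. If $x>\delta'$, all but $4\varepsilon n\le s/(10k)$ are good.

A *move* uses two ends $u,v$ and makes the replacement
$$aa^+,\ bb^+\ \longrightarrow\ ua^+,\ ab^+,\ bv . \tag{A3}$$
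We take $a^+\in N(U)$ in the first zone and $b\in N(U')$ in the second, where $U\ni u$ and $U'\ni v$ are sets of good ends. We will find disjoint sets of at least $\kappa x^{1/3}n$ candidates for $a$ and for $b^+$. Then $\mathcal J$ supplies an edge $ab^+$ of length $O(Kx^{-2/3})$, and the move costs $O(Kx^{-11/12})$.

*Factors.* Take disjoint sets $U,U'$ of $t\ge s/(6k)$ good ends each. If only one end is left, it lacks at least two edges, and we take $U=U'$.

Remove from $N(U)$ and $N(U')$ all ends and their neighbours in $F$. By (A2), at least $Mt/2$ vertices remain in each set. They have degree $k$, so their neighbourhoods in $F$ are at least as large. Since degrees are bounded, these two neighbourhoods contain subsets of size $\kappa x^{1/3}n$ at mutual distance at least $3$ in $F$. These are the candidates for $a$ and $b^+$. The move keeps $F$ simple and lowers $s$ by $2$. We repeat it until $s=0$.

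*Tours.* Orient all paths, keeping the orientation of $P$, and read (A3) as a replacement of arcs. We proceed in rounds that use distinct scales. At the start of a round, its two zones therefore still lie intact and in order on one path, the *main path*.

If $s\ge3$, choose two disjoint families of $t=\lceil s/4\rceil$ other paths with good ends. Let $U$ consist of the unused terminal ends of the first family, and $U'$ of the unused initial ends of the second. Make $\lceil t/2\rceil$ moves. Before each of them $|U|,|U'|>t/2$. By (A2), at least $Mt/2-t\ge\kappa x^{1/3}n$ undeleted arcs $aa^+$ are available, and likewise for $bb^+$.

No cycle is created. Indeed, order the vertices along the paths of the first family, then along the main path, then along the paths of the second family. Every new arc goes forward in this order. The round lowers $s$ by at least $s/8$, so the next round uses a smaller scale.

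If $s=2$, make one move with $u$ the terminal end of the main path and $v$ the initial end of the other path. This gives a single path. If $s=1$, make one move with $u$ and $v$ the terminal and initial ends of that path. This gives the Hamiltonian cycle
$$v\cdots a\,b^+\cdots u\,a^+\cdots b\,v .$$

In both problems, at most $xn$ moves are made at scale $x$. Summing over the scales and adding the length of $P$, we obtain, on $\mathcal J\cap\mathcal D$,
$$H_n\le H_\lambda(V)+k\sum_{i\in B}L_i+O(K\delta^{1/12}n). \tag{A4}$$

### 4. Upper bound for $\alpha<0$

Let $\theta=-\alpha$. The sets $B,B^*,P$ have at most $\eta n$ vertices each, with $\eta=O(\delta^{1/12})$. We sum over their $e^{o_\delta(1)n}$ possible values, and treat them as deterministic in each term.

Given the edges examined for earlier vertices of $B$, $L_i$ is the $k$th smallest of at least $(1-3\eta)n$ independent lengths. By (A1), its conditional moment $\mathbb Ee^{k\theta L_i}$ is bounded, uniformly for small $\delta$. When $d=1$ this uses $k\theta<1$.

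The set $V$ depends only on these edges, so the lengths inside $V$ form an independent instance. Rescaling it to its own size changes lengths by a factor of at most $\sigma=(1-3\eta)^{-1/d}$. Proposition 3, the bound $0\le\Psi_\lambda(-\sigma\theta)\le\Psi(-\sigma\theta)$, and (A4) now give
$$\limsup_n\frac1n\ln\mathbb E\big[e^{\theta H_n};\mathcal J\cap\mathcal D\big]\le\Psi(-\theta)+o_\delta(1). \tag{A5}$$
Apply Markov's inequality, let $\delta\to0$, and then let $K\to\infty$. For every $C$,
$$\limsup_nn^{-1}\ln\mathbb P(H_n>Cn)\le\Psi(-\theta)-\theta C. \tag{A6}$$

It remains to remove the restriction in (A5). First consider exponential weights with $d=1$, and denote their optimum by $H_n^{\exp}$. Let $\theta'<1/k$. By (A6) with $\theta\in(\theta',1/k)$, there is $C$ such that $\mathbb P(H_n^{\exp}>Cn)\le e^{-\theta'Cn}$ for large $n$. An exponential variable is distributed as $j$ times the minimum of $j$ independent copies. Hence, for every integer $j\ge1$,
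$$\mathbb P(H_n^{\exp}>jCn)\le\mathbb P(H_n^{\exp}>Cn)^j\le e^{-\theta'jCn}.$$
It follows that $\mathbb Ee^{\theta H_n^{\exp}}=e^{O(n)}$ for every $0<\theta<1/k$.

For general weights, (A1) shows that $H_n$ is stochastically at most $k\ell_0n/2+H_n^{\exp}/r$. So $\mathbb Ee^{\theta H_n}=e^{O(n)}$ for every $0<\theta<-\alpha_0$. By Hölder's inequality, the contribution of $(\mathcal J\cap\mathcal D)^c$ to $\mathbb Ee^{\theta H_n}$ is exponentially small when $K$ is large. Letting $\delta\to0$ in (A5) completes the proof of Eq. (4). ∎
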